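\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Cat}{\mathscr C}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spanlin}{span}
\newcommand{\aw}{\mathbf a}
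\newcommand{\bw}{\mathbf b}
\newcommand{\cw}{\mathbf c}
\newcommand{\dw}{\mathbf d}
\newcommand{\ww}{\mathbf w}
\newcommand{\HG}{\mathbf H}
\newcommand{\IG}{\mathbf I}
\newcommand{\PG}{\mathbf P}
\newcommand{\nullG}{\mathbf 0}

\begin{document}
\title{Quantum groups of skew graph categories: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromada showed that the quantum group attached to a skew graph category and a graph is the semidirect product of a group dual with the automorphism group of a subgraph. We prove this theorem in full generality by comparing two matrix entries and averaging over a finite group. We also give a short proof of the correspondence between skew graph categories and graph fibrations.
\end{abstract}

\maketitle

\section*{Introduction}

The intertwiners of many compact matrix quantum groups can be drawn as diagrams. Banica and Speicher \cite{BS09} used partitions for this purpose, and Man\v{c}inska and Roberson \cite{MR19} extended their framework to bilabelled graphs. In both settings, a category of diagrams defines a quantum group only implicitly, through Tannaka--Krein duality \cite{Wor88}, and it is a separate problem to identify that quantum group.

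Raum and Weber \cite{RW14,RW15} solved this problem for the \emph{group-theoretical} categories of partitions. The answer is a semidirect product $\hat\Gamma\rtimes S_n$, where $\Gamma$ is a quotient of $\Z_2^{*n}$. Maa\ss en \cite{Maa20} covered more such products by means of \emph{skew} categories of partitions. Gromada \cite{Gro21} then introduced \emph{skew graph categories}, described them by families of normal subgroups called \emph{graph fibrations}, and determined their quantum groups.

Our aim is a simpler proof of the last result, which is the main theorem of \cite{Gro21}. For completeness, we also prove the combinatorial description. The two parts are independent, so a reader interested only in the main theorem may skip Section~\ref{sec.comb}.

Section~\ref{sec.prelimcomb} contains the combinatorial definitions. In Section~\ref{sec.comb}, we read a skew graph category as a family of congruences on free monoids. This gives the following statement, which is Theorem~A of \cite{Gro21}.

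\begin{customthm}{A}[Theorem~\ref{T.comb}]
The assignment $F\mapsto\Cat_F$ of Formula~\eqref{eq.CatF} is a bijection from graph fibrations onto skew graph categories. Easy fibrations correspond exactly to group-theoretical graph categories.
\end{customthm}

Section~\ref{sec.prelimQG} contains the definitions concerning quantum groups. In Section~\ref{sec.QG}, we prove the main theorem, Theorem~B of \cite{Gro21}.

\begin{customthm}{B}[Theorem~\ref{T.main}]
Consider a graph fibration $F$ and a graph $G$. Among the subgraphs of $G$ that belong to $F$, there is a greatest one, $K$. The spaces $\Cat_F^G(k,l)$ are the intertwiner spaces of
\[\hat\Gamma\rtimes\Aut K,\qquad \Gamma=\Z_2^{*V(K)}/F(K).\]
\end{customthm}

The original proof starts from the category. It derives product formulae for the linear maps involved, reconstructs an abstract quantum group, and embeds it into $\widehat{\Z_2^{*n}}\rtimes S_n$ by the structure theorem of Raum and Weber. It then finds bases of the morphism spaces, treats the case of trivial $\Gamma$ separately, and compares the relations of the two quantum groups in both directions.

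We start from the semidirect product, and none of these steps is needed. The fundamental representation has a single non-zero entry in each column once it is evaluated at a permutation. So the intertwiner equation can be solved by inspection: its solutions are the invariant matrices supported on pairs of words that are equal in $\Gamma$ (Lemma~\ref{L.mor}). The matrices coming from $\Cat_F$ have both properties, and averaging shows that they span all solutions.

The content of Lemma~\ref{L.mor} is known. It is equivalent to \cite[Theorem~5.11]{Gro21}, which is obtained there at the very end by repeating the proof of Theorem~B. For symmetric groups it goes back to \cite{Maa20}, and for trivial $\Gamma$ it is the classical description of intertwiners by orbits (see \cite[Sect.~5]{BH17}). Our contribution is to verify it directly and to derive Theorem~B from it. The subgraph $K$ is constructed as in \cite[Lemma~4.14]{Gro21}. No result of these papers is assumed below. Statement numbers in \cite{Gro21} refer to the arXiv version.

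\section{Preliminaries: Graphs, categories, and fibrations}
\label{sec.prelimcomb}

The notions in this section are those of \cite{MR19,Gro21}.

\subsection{Words and graphs}
For a finite set $V$, let $V^*$ be the monoid of words over $V$ and $V^k$ the set of words of length $k$. We write $\emptyset$ for the empty word and $\aw^*$ for the reverse of $\aw$. Imposing the relations $vv=\emptyset$, $v\in V$, on the monoid $V^*$ gives the group $\Z_2^{*V}$. The image of a word $\aw$ in this group is $g_\aw$. Maps of sets act on words and on group elements letter by letter.

Graphs are finite and undirected. They may have loops but no multiple edges. Subgraphs need not be induced. The graph with $n$ vertices and no edges is $N_n$. We write $\Hom(H,G)$ for the set of homomorphisms $H\to G$ and $\Inj(H,G)$ for the set of injective ones.

Given a partition $\pi$ of $V(K)$, the \emph{quotient} $K/\pi$ has the blocks of $\pi$ as vertices. Its edges are the images of the edges of $K$ under the projection $q_\pi$. A \emph{vertex overlap} $f$ of $K$ and $H$ is a bijection between a subset of $V(K)$ and a subset of $V(H)$. Gluing along $f$ gives the quotient $K\cup_fH$ of $K\sqcup H$, and we regard $K$ and $H$ as its subgraphs. The union of two subgraphs of one graph is a special case.

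\subsection{Skew graph categories}
A \emph{bilabelled graph} is a triple $(K,\aw,\bw)$ with $\aw,\bw\in V(K)^*$, taken up to isomorphism. Three basic ones are
\[\nullG=(N_0,\emptyset,\emptyset),\qquad \IG=(N_1,v,v),\qquad \PG=(N_1,\emptyset,vv).\]
We use the following operations on $(K,\aw,\bw)$ and $(H,\cw,\dw)$.
\begin{itemize}
\item Their \emph{$f$-union} is $(K\cup_fH,\aw\cw,\bw\dw)$. For empty $f$, it is called the \emph{tensor product}.
\item If $\bw$ and $\cw$ have equal length, their \emph{composition} is $(H\cdot K,\aw,\dw)$, where $H\cdot K$ is the quotient of $K\sqcup H$ identifying each $b_i$ with $c_i$. It is \emph{restricted} if $b_i=b_j\Leftrightarrow c_i=c_j$ for all $i,j$. In that case, $H\cdot K=K\cup_fH$ for the overlap $f\colon b_i\mapsto c_i$.
\item The \emph{involution} of $(K,\aw,\bw)$ is $(K,\bw,\aw)$, and its \emph{quotients} are the triples $(K/\pi,q_\pi(\aw),q_\pi(\bw))$.
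\end{itemize}

\begin{defn}
Let $\Cat$ be a set of bilabelled graphs that contains $\nullG$, $\IG$, $\PG$ and is stable under the involution. It is a \emph{skew graph category} if it is stable under $f$-unions and restricted compositions. It is a \emph{group-theoretical graph category} if it is stable under tensor products, all compositions, and quotients.
\end{defn}

The second condition implies the first, because $f$-unions are quotients of tensor products. We write $\Cat(k,l)$ for the set of $(K,\aw,\bw)\in\Cat$ with $\aw$ of length $k$ and $\bw$ of length $l$.

\subsection{Graph fibrations}

\begin{defn}
A \emph{graph fibration} $F$ assigns a subset $F(K)\subset\Z_2^{*V(K)}$ to each graph $K$. We write $K\in F$ if $F(K)$ is non-empty. It is required that $N_0,N_1\in F$ and that the following hold for all $K,H\in F$.
\begin{enumerate}
\item[(F1)] $F(K)$ is a normal subgroup.
\item[(F2)] $\phi(F(K))=F(K')$ for each isomorphism $\phi\colon K\to K'$.
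\item[(F3)] $F(K\cup_fH)$ contains $F(K)$ and $F(H)$ for each overlap $f$. In particular, $K\cup_fH\in F$.
\end{enumerate}
The fibration is \emph{easy} if, moreover,
\begin{enumerate}
\item[(F4)] $q_\pi(F(K))\subset F(K/\pi)$ for each partition $\pi$ of $V(K)$.
\end{enumerate}
The category corresponding to $F$ is
\begin{equation}
\label{eq.CatF}
\Cat_F:=\{(K,\aw,\bw)\mid g_\aw^{-1}g_\bw\in F(K)\}.
\end{equation}
\end{defn}

Thus $(K,\aw,\bw)\in\Cat_F$ means that $K\in F$ and that the words $\aw$ and $\bw$ are equal modulo $F(K)$.

\section{Skew graph categories as congruences}
\label{sec.comb}

A \emph{congruence} on a monoid is an equivalence relation compatible with the product. Given a skew graph category $\Cat$, we write $\aw\sim_K\bw$ for $(K,\aw,\bw)\in\Cat$. The proof below uses a word listing every vertex twice, a device that also appears in \cite[Sect.~2.6]{Gro21}.

\begin{lem}
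\label{L.cong}
If the relation $\sim_K$ is non-empty, then it is a congruence on $V(K)^*$, and $\emptyset\sim_Kvv$ for every vertex $v$.
\end{lem}
\begin{proof}
Let $L,M$ range over the graphs with vertex set $V:=V(K)=\{v_1,\dots,v_n\}$, and let $N$ be the edgeless one. Each $\sim_L$ is symmetric thanks to the involution. Unions along the identity of $V$ give
\begin{equation}
\label{eq.mult}
\aw\sim_L\bw,\quad \cw\sim_M\dw\quad\Longrightarrow\quad \aw\cw\sim_{L\cup M}\bw\dw.
\end{equation}
Composing $\PG$ with its involution yields $(N_1,\emptyset,\emptyset)$. Tensoring $\nullG$ with $n$ copies of it shows that $\emptyset\sim_N\emptyset$. Gluing $\IG$ or $\PG$ onto a vertex $v$ then gives $v\sim_Nv$ and $\emptyset\sim_Nvv$.

We claim that
\begin{equation}
\label{eq.trans}
\aw\sim_L\bw,\quad \bw\sim_M\cw\quad\Longrightarrow\quad \aw\sim_{L\cup M}\cw.
\end{equation}
Put $\ww:=v_1v_1\cdots v_nv_n$. By \eqref{eq.mult}, we have $\emptyset\sim_N\ww$, hence $\aw\sim_L\bw\ww$ and $\bw\ww\sim_M\cw$. The composition of these two bilabelled graphs is restricted. It glues every vertex of $L$ to the same vertex of $M$, so it equals $(L\cup M,\aw,\cw)$, as claimed.

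It follows that $\sim_N$ is a congruence, and therefore $\emptyset\sim_N\aw\aw^*$ for every word $\aw$. Now pick a pair $\aw\sim_K\bw$. Then $\aw\aw^*\sim_K\bw\aw^*$ by \eqref{eq.mult}, so $\emptyset\sim_K\bw\aw^*$ by \eqref{eq.trans}. Symmetry and \eqref{eq.trans} give $\emptyset\sim_K\emptyset$. By \eqref{eq.mult}, the relation $\sim_K$ thus contains $\sim_N$, so it is reflexive and $\emptyset\sim_Kvv$. The remaining properties are \eqref{eq.mult} and \eqref{eq.trans} with $L=M=K$.
\end{proof}

\begin{thm}
\label{T.comb}
The map $F\mapsto\Cat_F$ is a bijection from graph fibrations onto skew graph categories. Its inverse is given by
\begin{equation}
\label{eq.FCat}
F(K)=\{g_\bw\mid(K,\emptyset,\bw)\in\Cat\}=\{g_\aw^{-1}g_\bw\mid(K,\aw,\bw)\in\Cat\}.
\end{equation}
Moreover, $\Cat_F$ is a group-theoretical graph category precisely when $F$ is easy.
\end{thm}
\begin{proof}
Let $F$ be a fibration. The set $\Cat_F$ contains $\nullG$, $\IG$, $\PG$ and is stable under the involution. If $(K,\aw,\bw),(H,\cw,\dw)\in\Cat_F$, then (F3) gives $\aw\equiv\bw$ and $\cw\equiv\dw$ modulo $F(K\cup_fH)$. Hence $\aw\cw\equiv\bw\dw$, and also $\aw\equiv\dw$ if $f$ identifies $\bw$ with $\cw$. So $\Cat_F$ is a skew graph category. It determines $F$ through \eqref{eq.FCat}.

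Conversely, let $\Cat$ be a skew graph category. Put $F(K):=\emptyset$ if $\sim_K$ is empty. Otherwise, Lemma~\ref{L.cong} shows that $V(K)^*/{\sim_K}$ is a quotient of the group $\Z_2^{*V(K)}$, and we let $F(K)$ be the kernel. Then $\Cat=\Cat_F$, we have $N_0,N_1\in F$, and (F1) and (F2) hold. For (F3), take the $f$-union of $(K,\emptyset,\aw)$ and $(H,\emptyset,\bw)$ with one of the words $\aw,\bw$ empty.

Finally, (F4) says exactly that $\Cat_F$ is stable under quotients. It also implies stability under all compositions. Indeed, $\aw\equiv\bw$ and $\cw\equiv\dw$ hold modulo $F(K\sqcup H)$ by (F3), hence modulo $F(H\cdot K)$ by (F4), and $\bw=\cw$ in $H\cdot K$.
\end{proof}

\section{Preliminaries: Quantum groups and their intertwiners}
\label{sec.prelimQG}

\subsection{Compact matrix quantum groups}
Let $V$ be a finite set. An \emph{orthogonal compact matrix quantum group} (CMQG) consists of a unital $*$-algebra $O$ and a matrix $u=(u_{ij})_{i,j\in V}$ whose entries are self-adjoint and generate $O$. It is required that $uu^t=u^tu=1$ and that $u_{ij}\mapsto\sum_mu_{im}\otimes u_{mj}$ extends to a $*$-homomorphism $\Delta\colon O\to O\otimes O$.

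The matrix $u^{\otimes k}$ is indexed by $V^k$ and has entries $[u^{\otimes k}]_{\cw,\aw}=u_{c_1a_1}\cdots u_{c_ka_k}$. The \emph{intertwiner spaces} are
\[\Mor(u^{\otimes k},u^{\otimes l}):=\{T\in\C^{V^l\times V^k}\mid Tu^{\otimes k}=u^{\otimes l}T\}.\]
The quantum group \emph{corresponding} to a family of spaces of matrices is, by definition, the one that has them as its intertwiner spaces. This wording is justified by Woronowicz's theorem \cite{Wor88} that the intertwiner spaces determine $(O,u)$ up to an isomorphism preserving $u$. We make no other use of Tannaka--Krein duality.

\subsection{Semidirect products}
Let $\Lambda$ be a group of permutations of $V$ and let $A\trianglelefteq\Z_2^{*V}$ be $\Lambda$-invariant. Put $\Gamma:=\Z_2^{*V}/A$ and write $\gamma_\aw\in\Gamma$ for the image of a word $\aw$. Each $\sigma\in\Lambda$ acts on $\Gamma$ by the automorphism $\gamma_\aw\mapsto\gamma_{\sigma(\aw)}$.

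The \emph{semidirect product} $\hat\Gamma\rtimes\Lambda$ (see \cite[Sect.~2.5]{RW15} and \cite[Example~3.3]{Gro21}) has the algebra $\C\Gamma\otimes O(\Lambda)$. We view it as the algebra of functions $\Lambda\to\C\Gamma$ with pointwise operations. The fundamental representation is
\begin{equation}
\label{eq.u}
u_{ij}(\sigma):=\delta_{i,\sigma(j)}\,\gamma_i.
\end{equation}
This is indeed a CMQG. Since $\gamma_i^2=1$, the entries are self-adjoint and $u$ is orthogonal. The entries generate the algebra because $\sum_ju_{ij}$ is the constant function $\gamma_i$ and $u_{ij}^2$ is the indicator function of $\{\sigma\mid\sigma(j)=i\}$. The comultiplication is $(\Delta x)(\sigma,\tau)=(\id\otimes\sigma^{-1})\Delta_\Gamma(x(\sigma\tau))$, where $\Delta_\Gamma(\gamma)=\gamma\otimes\gamma$ for $\gamma\in\Gamma$.

\subsection{Linear maps associated to bilabelled graphs}
Fix a graph $G$ with vertex set $V$. For words $\cw,\dw$ over $V$, let $E_{\dw,\cw}$ be the matrix unit in row $\dw$ and column $\cw$. To a bilabelled graph $\HG=(H,\aw,\bw)$, one assigns the matrices
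\[\hat T^G_\HG:=\sum_{\phi\in\Inj(H,G)}E_{\phi(\bw),\phi(\aw)},\qquad
T^G_\HG:=\sum_{\phi\in\Hom(H,G)}E_{\phi(\bw),\phi(\aw)}.\]
The first comes from \cite{Gro21}, following \cite{Maa20}, and the second from \cite{MR19}. For a set $\Cat$ of bilabelled graphs, put
\[\Cat^G(k,l):=\spanlin\{\hat T^G_\HG\mid\HG\in\Cat(k,l)\}.\]

\section{CMQGs associated to skew graph categories}
\label{sec.QG}

\subsection{Intertwiners of a semidirect product}

\begin{lem}
\label{L.mor}
Let $u$ be the fundamental representation of $\hat\Gamma\rtimes\Lambda$. A matrix $T$ lies in $\Mor(u^{\otimes k},u^{\otimes l})$ if and only if, for all $\aw\in V^k$ and $\bw\in V^l$,
\begin{enumerate}
\item[(I1)] $T_{\sigma(\bw),\sigma(\aw)}=T_{\bw,\aw}$ for every $\sigma\in\Lambda$, and
\item[(I2)] $T_{\bw,\aw}=0$ unless $\gamma_\aw=\gamma_\bw$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq.u}, we have $[u^{\otimes k}]_{\cw,\aw}(\sigma)=\delta_{\cw,\sigma(\aw)}\gamma_\cw$. Evaluate both sides of $Tu^{\otimes k}=u^{\otimes l}T$ at $\sigma$ and compare the entries in row $\sigma(\bw)$ and column $\aw$. The equation becomes
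\[T_{\sigma(\bw),\sigma(\aw)}\,\gamma_{\sigma(\aw)}=T_{\bw,\aw}\,\gamma_{\sigma(\bw)}\qquad\text{for all }\sigma,\aw,\bw.\]
The elements of $\Gamma$ form a basis of $\C\Gamma$. So such an equality holds exactly when the two coefficients agree and either they vanish or $\gamma_{\sigma(\aw)}=\gamma_{\sigma(\bw)}$. The last condition is equivalent to $\gamma_\aw=\gamma_\bw$, since $\sigma$ is an automorphism of $\Gamma$.
\end{proof}

\subsection{The main theorem}

\begin{thm}
\label{T.main}
Consider a graph fibration $F$ and a graph $G$. There is a greatest subgraph $K$ of $G$ belonging to $F$, and $V(K)=V(G)$. Put $\Gamma:=\Z_2^{*V(K)}/F(K)$ and let $u$ be the fundamental representation of $\hat\Gamma\rtimes\Aut K$. Then
\[\Cat_F^G(k,l)=\Mor(u^{\otimes k},u^{\otimes l})\qquad\text{for all }k,l\ge0.\]
That is, the quantum group corresponding to $\Cat_F^G$ is $\hat\Gamma\rtimes\Aut K$.
\end{thm}
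\begin{proof}
Let $K$ be the union of all subgraphs of $G$ that belong to $F$. It belongs to $F$ by (F3), and it contains every vertex because $N_1\in F$. The normal subgroup $F(K)$ is $\Aut K$-invariant by (F2), so the semidirect product is defined.

Take $H\in F$ and $\phi\in\Inj(H,G)$. The image $\phi(H)$ is a copy of $H$, so it belongs to $F$ and lies in $K$. Using (F2), and (F3) for the union $\phi(H)\cup K=K$, we obtain
\begin{equation}
\label{eq.key}
\Inj(H,G)=\Inj(H,K),\qquad \phi(F(H))\subset F(K).
\end{equation}

For the inclusion $\subset$, let $\HG=(H,\aw,\bw)\in\Cat_F(k,l)$. The group $\Aut K$ permutes $\Inj(H,G)=\Inj(H,K)$ by composition, so $\hat T^G_\HG$ satisfies (I1). For each $\phi$ in this set, $g_\aw^{-1}g_\bw\in F(H)$ and \eqref{eq.key} give $\gamma_{\phi(\aw)}=\gamma_{\phi(\bw)}$, so $\hat T^G_\HG$ satisfies (I2). By Lemma~\ref{L.mor}, it is an intertwiner.

For the inclusion $\supseteq$, let $T$ be an intertwiner. An injective endomorphism of a finite graph is bijective on vertices and on edges, so $\Inj(K,G)=\Inj(K,K)=\Aut K$. Therefore, by (I1),
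\[\sum_{\aw,\bw}T_{\bw,\aw}\,\hat T^G_{(K,\aw,\bw)}
=\sum_{\sigma\in\Aut K}\sum_{\aw,\bw}T_{\bw,\aw}\,E_{\sigma(\bw),\sigma(\aw)}
=\lvert\Aut K\rvert\,T.\]
By (I2), only pairs with $\gamma_\aw=\gamma_\bw$ contribute on the left, and for these $(K,\aw,\bw)\in\Cat_F$. Hence $T\in\Cat_F^G(k,l)$.
\end{proof}

\begin{rem}
Being the intertwiner spaces of a quantum group, the spaces $\Cat_F^G(k,l)$ are closed under tensor products, compositions, and adjoints. So \cite[Proposition~4.8]{Gro21} is a consequence of the theorem. Lemma~\ref{L.mor} also provides bases. It shows that $\Mor(u^{\otimes k},u^{\otimes l})$ has a basis consisting of one matrix $\sum_{\sigma\in\Lambda}E_{\sigma(\bw),\sigma(\aw)}$ for each $\Lambda$-orbit of pairs $(\aw,\bw)\in V^k\times V^l$ with $\gamma_\aw=\gamma_\bw$. This recovers \cite[Theorem~5.11]{Gro21} and, for $\Lambda=\Aut K$, \cite[Proposition~4.16]{Gro21}.
\end{rem}

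\subsection{The easy case}
For group-theoretical graph categories, the quantum group is usually defined through the maps $T^G$. This case, \cite[Theorem~4.1]{Gro21}, now needs no separate analysis of relations. It follows by the standard passage between homomorphisms and injective homomorphisms (see \cite[Sect.~5.2]{Lov12} and \cite[Propositions~4.6 and~4.9]{Gro21}).

\begin{cor}
In Theorem~\ref{T.main}, suppose that $F$ is easy. Then the quantum group corresponding to the spaces $\spanlin\{T^G_\HG\mid\HG\in\Cat_F(k,l)\}$ is also $\hat\Gamma\rtimes\Aut K$. If $G\in F$, then $K=G$.
\end{cor}
\begin{proof}
Every homomorphism $H\to G$ factors uniquely as a projection $q_\pi$ followed by an injective homomorphism $H/\pi\to G$. Hence $T^G_\HG=\sum_\pi\hat T^G_{\HG/\pi}$. If $\HG\in\Cat_F(k,l)$, all the quotients $\HG/\pi$ lie in $\Cat_F(k,l)$ by (F4). One of them is $\HG$ itself, and the others have fewer vertices. By induction on the number of vertices, the maps $T^G_\HG$ and the maps $\hat T^G_\HG$ span the same space, so Theorem~\ref{T.main} applies. The last claim is immediate from the definition of $K$.
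\end{proof}

\end{document}
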